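\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Canonical Fano threefolds of degree greater than 54}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every canonical Fano $3$-fold with $(-K_X)^3>54$ is the anti-canonical model of a blow-up of one of ten toric Fano $3$-folds, and that $54$ cannot be lowered. We deduce the complete list of canonical Fano $3$-folds with $(-K_X)^3>60$. No assumption is made on the Picard number, $\QQ$-factoriality or the Gorenstein index.
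\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$, and our terminology follows \cite{KM}.

A normal projective variety $X$ is \emph{Fano} (resp.\ \emph{weak Fano}) if $-K_X$ is ample (resp.\ nef and big). For a weak Fano $3$-fold we write $V(X)=(-K_X)^3$ and call it the \emph{degree}. We study canonical Fano $3$-folds of large degree.

In the Gorenstein case, Prokhorov \cite{P05} proved that $V(X)\le72$, and Karzhemanov \cite{Ka1,Ka2} described the $3$-folds with $V(X)\ge64$. Jiang, Liu and Liu \cite{JLL} obtained the bound $72$ for $\QQ$-factorial canonical Fano $3$-folds of Picard number $1$, and Li \cite{Li} lowered it to $200/3$ for the non-Gorenstein ones among them. Jiang, Zhang and Zou \cite{JZZ} proved the bound $72$, with its equality cases, for all canonical weak Fano $3$-folds. Our main result describes the whole range above $54$.

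\begin{thm}\label{A}
Let $X$ be a canonical Fano $3$-fold with $V(X)>54$. Then a $\QQ$-factorial terminalization of $X$ has a birational contraction onto one of the following ten toric Fano $3$-folds:
\begin{enumerate}
\item $\PP(1,1,a,b)$, where $(a,b)$ is $(1,1)$, $(1,2)$, $(1,3)$, $(2,3)$, $(2,4)$, $(3,4)$, $(3,5)$ or $(4,6)$;
\item the anti-canonical model of $\PP_{\PP^1\times\PP^1}(\OO\oplus\OO(2,b))$, where $b=1$ or $2$.
\end{enumerate}
\end{thm}

The smooth quadric shows that $54$ is optimal. By analysing the contracted divisors we obtain an explicit classification.

\begin{thm}\label{B}
The canonical Fano $3$-folds with $V(X)>60$ are exactly the twenty $3$-folds and the one-parameter family in Table~\ref{tab}. Their degrees are
\[
72,\ 70,\ \tfrac{200}3,\ \tfrac{133}2,\ 66,\ 64,\ \tfrac{125}2,\ 62,\ \tfrac{243}4,\ \tfrac{182}3,\ \tfrac{121}2 .
\]
\end{thm}

\begin{cor}
A canonical Fano $3$-fold of Gorenstein index $2$, $3$ or $4$ has degree at most $133/2$, $200/3$ or $243/4$ respectively, and each bound is attained by exactly one $3$-fold. If the index is at least $5$, the degree is at most $60$.
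\end{cor}

For $54<V(X)\le60$ we prove only Theorem~\ref{A}; we do not enumerate the individual $3$-folds.

As in \cite{Lai,JZ,JZZ}, we pass to a Mori fiber space and play the two-ray game. In \cite[Remark~1.2]{JZZ} this gives, for $V(X)>64$, a contraction onto some canonical Fano $3$-fold of Picard number $1$. To reach $54$ and identify the target, we use the instability of a rank $2$ sheaf for conic bundles, and the base curves of the pencil for del Pezzo fibrations. The latter argument refines the estimates for surface thresholds in \cite{JZ}. Theorem~\ref{B} rests on an inequality for the leading coefficients of anti-canonical sections on a cone (Lemma~\ref{lead}).

\section{Preliminaries}

\subsection{Admissible models}
Valuations are divisorial with value group $\mathbb Z$, unless stated otherwise, and $a_W(w)$ is the log discrepancy. Terminalizations are $\QQ$-factorial. For a canonical $3$-fold $W$, put
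\[
\Cr(W)=\{w\mid a_W(w)=1\},\qquad R(W)=\bigoplus_m H^0(W,-mK_W),\qquad W^a=\Proj R(W).
\]
Thus $\Cr(W)$ is the set of prime divisors on a terminalization.

Let $X$ be a canonical Fano $3$-fold. Put $\LL=\frac1m|-mK_X|$ with $m$ sufficiently divisible, and let $L$ be the pull-back of $-K_X$ to a resolution. A normal projective model $W$ is \emph{admissible}, written $X\preceq W$, if all its prime divisors lie in $\Cr(X)$. Equivalently, a terminalization of $X$ has a birational contraction onto $W$.

Suppose that $W$ is admissible and $K_W$ is $\QQ$-Cartier. The transform of $\LL$ on $W$, again denoted by $\LL$, has no fixed component, and $K_W+\LL\sim_\QQ0$. The negativity lemma gives
\begin{equation}\label{crep}
a_X(w)=a_W(w)-w(\LL)\quad\text{for all }w .
\end{equation}
Hence $W$ is canonical and of Fano type, $\Cr(W)\subset\Cr(X)$, and $R(X)\subset R(W)$. Moreover $W^a$ is an admissible canonical Fano $3$-fold with $V(W^a)\ge V(X)$ (cf.\ \cite[\S3]{JZZ}).

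The set $\Cr(X)$ determines $R(X)$. So if $W^a\ne X$, a terminalization of $W^a$ has smaller Picard number than one of $X$. Therefore every $X$ has an admissible canonical Fano model which is \emph{maximal}, meaning that it is the anti-canonical model of each of its own admissible models.

A point of $W$ is \emph{forbidden} if it is the center of an element of $\Cr(W)$. We use the same word for the points lying over it on other models. By \eqref{crep}, $\Bs\LL$ contains no forbidden point.

\begin{lem}\label{conic}
Suppose that a resolution $Y$ of $X$ has a fibration onto a surface $T$ whose general fiber $C$ is rational with $L\cdot C\le2$. Then $X$ has an admissible terminal Mori fiber space over a surface.
\end{lem}

\begin{proof}
We have $K_Y+L\sim_\QQ E\ge0$, where $E$ consists of the divisors outside $\Cr(X)$. As $E\cdot C\le0$, the curve $C$ misses $E$. The $(K_Y+\LL)$-MMP contracts $E$ and is an isomorphism near $C$. Its result is admissible, hence a Mori dream space. There the transform of a very ample divisor on $T$ is movable and trivial on $C$, so after a small modification it defines a fibration onto a surface. Take a terminalization and run the relative MMP.
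\end{proof}

\subsection{Centers}
Let $W$ be an admissible weak Fano model with terminalization $\widetilde W$. A \emph{center} is the center on $\widetilde W$ of some $w\in\Cr(X)\setminus\Cr(W)$. Centers lie in $\Bs\LL$, and if there is none, then $X=W^a$. The \emph{degree} of a curve is its anti-canonical degree.

\begin{lem}\label{centers}
\begin{enumerate}
\item If a curve $Z$ is a center, then $\mult_Z\LL=1$, the blow-up of $Z$ lies in $\Cr(X)$, and $V(X)\le V(W)-\deg Z$.
\item If a center contains a terminal cyclic quotient point, then the Kawamata blow-up of this point lies in $\Cr(X)$.
\item If a smooth point $p$ is a center, then $\mult_p\LL>1$. In particular, no curve of degree at most $1$ joins $p$ to a forbidden point. If moreover $\widetilde W\to W^a$ is an isomorphism near $p$ and $|-rK_{W^a}|$ is free, then $V(X)\le V(W)-4/r$.
\end{enumerate}
\end{lem}

\begin{proof}
The claims on multiplicities are standard, and (2) is Kawamata's lemma \cite{Kaw96}. Let $B_1,B_2\in\LL$ be general, and let $\Gamma$ be the moving part of the cycle $B_1\cdot B_2$, so that $V(X)=L\cdot\Gamma$. In (1), we have $\Gamma\le B_1\cdot B_2-Z$ and $L\le-K_{\widetilde W}$.

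In (3), the divisor $N=-K_{\widetilde W}-\frac1rE_p$ on the blow-up of $p$ is nef, and $L\le N$. So $V(X)\le V(W)-\frac1r\mult_p(B_1\cdot B_2)$. This multiplicity is at least $4$ by \cite[Theorem~3.1]{C00}, applied to $(1+\epsilon)\LL$.
\end{proof}

\section{Mori fiber spaces of large degree}

\subsection{Picard number one}
Here a \emph{$\QQ$-Fano $3$-fold} is a $\QQ$-factorial terminal Fano $3$-fold of Picard number $1$. Let $q$ be its $\QQ$-Fano index, $r$ its Gorenstein index, and $\{(r_i,b_i)\}$ its basket. Then $q^3\mid rV$, and by \cite{Reid},
\[
c_2c_1=24-\sum\Big(r_i-\frac1{r_i}\Big),\qquad h^0(-K)=\frac V2+3-\sum\frac{b_i(r_i-b_i)}{2r_i}.
\]
We use the following known results.
\begin{itemize}
\item $V<3c_2c_1$, and $V\le\frac83c_2c_1$ if $q=1$ \cite[Corollary~4.4, Theorem~4.3]{Liu}.
\item If $r=1$, then $V\le54$ or the $3$-fold is $\PP^3$ \cite{Nam,JR}.
\item If $r>1$, then $V\le125/2$, with equality only for $\PP(1,1,1,2)$ \cite{P07}.
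\item If $-K\sim7A$ and $h^0(A)\ge2$, the $3$-fold is $\PP(1,1,2,3)$ \cite[Theorem~1.4]{P10}.
\item If $r>1$, $q=2$ and $-K\sim2A$, then $h^0(A)\le5$ \cite{PR}.
\end{itemize}

\begin{prop}\label{rank1}
A $\QQ$-Fano $3$-fold $X$ with $V(X)>54$ is $\PP^3$, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$.
\end{prop}

\begin{proof}
Assume $r>1$. A torsion class would give a cover of degree $V>108$, contrary to \cite{JZZ}. So $-K_X\sim qA$, where $A$ generates $\Cl(X)$. As $\sum(r_i-1/r_i)<6$, the conditions above leave the following values.
\[
\begin{array}{c|l||c|l}
\{r_i\}&rV&\{r_i\}&rV\\\hline
2&109,113,117,121,125&2,3&331,343,355\\
3&164,170,176,182&2,4&221\\
4&219,227,235&3,3&166\\
5&274,276,284,286&2,2,2&111,115\\
2,2&110,114,118,122&&
\end{array}
\]
If $q>1$, then $(rV,q)$ is $(125,5)$, $(343,7)$ or $(176,2)$. The first case is $\PP(1,1,1,2)$. In the second, Riemann--Roch gives $h^0(A)=2$, so $X\cong\PP(1,1,2,3)$. In the third it gives $h^0(A)=9$, which is impossible.

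Suppose $q=1$. Then $\sum(r_i-1/r_i)<15/4$, so $h^0(-K_X)\ge30$, and $X$ has a point $P$ of index $2$ or of type $\frac13(1,1,2)$. At $P$ the sheaf $\OO(-K_X)$ has three generators. So the system $\mathcal M$ of sections of $\mathfrak m_P\OO(-K_X)$ is spanned by at least $27$ independent sections. Its members are prime divisors. The pair $(X,\mathcal M)$ is not canonical, as there is a divisor of discrepancy less than $1$ over $P$ \cite{Kaw92}.

Following \cite{Al,C95}, we get a Sarkisov link. It consists of an extremal extraction of a divisor $E$, a small modification to a terminal $3$-fold $Y$, and a Mori contraction $Y\to X_1$ not contracting $E$. If $M$ is the transform of a general member of $\mathcal M$, then
\[
-K_Y\sim M+\beta E,\quad \beta\in\mathbb Z_{>0},\qquad \Cl(Y)=\mathbb ZM\oplus\mathbb ZE,\qquad h^0(M)\ge27 .
\]

Suppose that $X_1$ is a $\QQ$-Fano $3$-fold, with invariants $q_1,r',V_1$, and let $M_1$ be the image of $M$. Vanishing and Reid's formula give (cf.\ \cite{JL})
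\[
27\le h^0(M_1)=\chi(M_1)+\chi(-M_1)\le2-\tfrac12K_{X_1}\cdot M_1^2\le2+\tfrac12V_1(1-1/q_1)^2 .
\]
As $V_1\le64$, we get $q_1\ge9$ and $V_1>50$. The inequality $V_1<3c_2c_1$ then gives $r'\le12$, so $V_1\ge9^3/12$. Applying it again gives $r'\le3$, which contradicts $q_1^3\mid r'V_1$.

If $X_1$ is a curve and $F$ is a general fiber, then $h^0(M-F)\le1$, because $M$ generates $\Cl(X)$. So $h^0(M)\le1+h^0(-K_F)\le11$.

If $X_1$ is a surface, it is a Du Val del Pezzo surface of Picard number $1$ \cite{MP}. For a general fiber $f$ we have $E\cdot f>0$, so either $M\cdot f=0$, or $M\cdot f=E\cdot f=\beta=1$. Accordingly $M$ or $M-E$ is the pull-back of a generator of $\Cl(X_1)$, and has at most $h^0(-K_{X_1})\le10$ sections. In the second case $E\to X_1$ is birational, and by adjunction the restrictions to $E$ of the sections of $M$ inject into $H^0(-K_{X_1})$. So $h^0(M)\le20$. Every case is contradictory.
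\end{proof}

\subsection{Conic bundles}

\begin{prop}\label{cb}
If $V(X)>54$ and $X$ has an admissible terminal Mori fiber space $X'\to S'$ over a surface, then Theorem~\ref{A} holds for $X$.
\end{prop}

\begin{proof}
\emph{Step 1: the base.} The surface $S'$ is of Fano type, and it has Du Val singularities \cite[Theorem~1.2.7]{MP}. By \cite[Corollary~1.8]{HJL}, applied to a general member of $\LL$, there is a $\frac12$-lc pair $(S',\Delta)$ with $K_{S'}+\Delta\equiv0$. Let $S_0$ be the result of an MMP on $S'$, where we contract $\FF_1$ to $\PP^2$. Let $S$ be its anti-canonical model, and put $A=-K_S$ and $d=A^2$.

If $\rho(S_0)=1$, then $S$ is $\PP^2$ or $\PP(1,1,2)$, or $d\le6$. If $S_0=\FF_n$, the $\frac12$-lc condition gives $n\le4$. Otherwise $S_0$ is a singular conic bundle. Its minimal resolution dominates a toric surface of Picard number $4$ with a fiber of type $(-2,-1,-2)$, whose negative section, of self-intersection $-n$, meets one of the $(-2)$-curves. The $\frac12$-lc condition gives $n\le3$, and so $d\le32/5$. In summary,
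\begin{equation}\label{bases}
d\le32/5,\quad\text{or}\quad S=\PP^1\times\PP^1,\quad\text{or}\quad S=\PP(1,1,n)\text{ with }1\le n\le4 .
\end{equation}
In particular $d\le9$.

\emph{Step 2: instability.} Suppose first that the generic fiber has a rational point. Over the complement of a finite set in $S$, the map is then a $\PP^1$-bundle $\PP(\EE)$, where $\EE$ is reflexive of rank $2$ on $S$. So $R(X)_m$ lies in the space of sections of
\[
\mathcal V_m=(\Sym^{2m}\EE\otimes\det\EE^{-m}\otimes\OO(mA))^{**}.
\]
If $\EE$ is $A$-semistable, it is semistable on a general $C\in|kA|$ for a suitable $k$, by the Mehta--Ramanathan theorem. Then
\[
h^0(\mathcal V_m)\le\sum_{i\ge0}h^0(C,\mathcal V_m(-iC)|_C)\le(2m+1)\sum_{0\le i\le m/k}\big((m-ik)kd+1\big).
\]
This gives $V(X)\le6d\le54$.

Suppose next that the generic fiber has no rational point. Along a component of the discriminant, $X'$ has an equation $x^2-uy^2=tz^2$, with $u$ a unit and $t$ a uniformizer. Choose a finite Galois cover $g\colon T\to S$ which splits the generic fiber and has even ramification indices along these components. If $t$ pulls back to a unit times $s^{2l}$, substitute $z'=s^lz$. This yields a Galois-equivariant $\PP^1$-bundle over the complement of a finite set in $T$, on which sections of $-mK_{X'/S}$ pull back to regular relative anti-canonical sections. The corresponding rank $2$ sheaf is $g^*A$-semistable, since a destabilizing subsheaf would give a Galois-invariant point of the generic fiber. The estimate above gives $(\deg g)V(X)\le6(g^*A)^2$, so again $V(X)\le54$.

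Hence the generic fiber has a rational point and $\EE$ is unstable. Let $\mathcal A\subset\EE$ be the destabilizing subsheaf, $\mathcal B=(\EE/\mathcal A)^{**}$, and $H=c_1(\mathcal A)-c_1(\mathcal B)$. Write $H\cdot A=\theta d$, with $\theta>0$. Filtering by powers of $\mathcal A$, we see that each section of $\mathcal V_m$ has a leading coefficient
\[
c_j\in H^0(S,mA+(m-j)H),\qquad 0\le j\le2m .
\]
The section of $\PP(\EE)$ defined by $\mathcal B$ is not a fixed component of $\LL$, so some $c_{2m}$ is non-zero. Thus $A-H$ is $\QQ$-effective and $\theta\le1$. By the Hodge index theorem,
\begin{equation}\label{theta}
V(X)\le3\int_0^2\vol(A+(1-k)H)\,dk\le d(6+2\theta^2).
\end{equation}
This excludes the first case of \eqref{bases}.

\emph{Step 3: splitting.} Regard $S$ as a smooth orbifold, on which $\EE$ is a vector bundle. The $3$-fold $\PP(\EE)$ is admissible, hence canonical. Let $Z$ be the finite zero scheme of $\mathcal A\to\EE$. In an orbifold chart, $c_j$ vanishes to order at least $j$ at each point of $Z$.

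If $S=\PP^1\times\PP^1$, then \eqref{theta} gives $H=(2,2)$ or $(2,1)$, up to symmetry. Looking at $c_{2m}$, we get $Z=\emptyset$. As $H^1(S,H)=0$, the bundle splits, and we are in case (2) of Theorem~\ref{A}.

Let $S=\PP(1,1,n)$ and $H=\OO(h)$. If $Z=\emptyset$, then $\EE$ splits and $\PP(1,1,n,h)$ is admissible. By the Reid--Tai criterion, the canonical spaces $\PP(1,1,a,b)$ are those in Theorem~\ref{A} together with $\PP(1,1,2,2)$, which has degree $54$.

So assume $Z\ne\emptyset$. Looking at $c_{2m}$, we get $h\le n$. Suppose $n+h\le6$. Then the bound in \eqref{theta}, namely $(6(n+2)^2+2h^2)/n$, is at most $56$. If $Z$ contains the vertex, the integrand drops by $k^2/n$, so the bound drops by $8/n\ge2$. If $Z$ contains a smooth point $p$, the integrand drops by $k^2$ for $k\le4/3$, because $\OO(n)-E_p$ is nef. The bound then drops by more than $2$. Both contradict $V(X)>54$.

There remain $n=4$ and $h\in\{3,4\}$. As $\PP(\EE)$ is canonical, the two characters of $\mu_4$ on the fiber of $\EE$ at the vertex differ by $2$. Hence $h$ is even, so $h=4$. The two fixed points over the vertex have type $\frac14(1,1,2)$ and are forbidden. The two local components of $\mathcal A\to\EE$ have weights $1$ and $3$ modulo $4$, so both vanish to order at least $3$ along a suitable ruling $\Gamma$ of $S$. The saturation of $\mathcal A|_\Gamma$ defines a curve in $\PP(\EE)$ of degree at most $(6-4-2\cdot3)/4<0$. This curve lies in $\Bs\LL$ and passes through a forbidden point, a contradiction.
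\end{proof}

\subsection{Del Pezzo fibrations}
On a smooth surface, we write $A(w)$ for the log discrepancy.

\begin{lem}\label{surf}
Let $\mathfrak a$ be a mobile $\QQ$-linear system on a smooth surface, with $\mu=\mult_p\mathfrak a\le1$. Let $x,y$ be local coordinates at $p$, and let $w$ be a valuation with $w(x)=w(\mathfrak m_p)=m>0$ and $w(y)=rm$. Let $w_r$ be the monomial valuation with weights $(1,r)$, and put $\gamma=w_r(\mathfrak a)$ and $\alpha=1+r-\gamma$. Then
\[
\alpha\ge2-\mu,\qquad A(w)\ge m(1+r),\qquad A(w)-w(\mathfrak a)\ge m\alpha .
\]
If $w\ne mw_r$, the second inequality is strict, and so is the third when $\mu<1$. Moreover, $\gamma\le(\mathfrak a\cdot\{y=0\})_p$ and $(\mathfrak a\cdot\mathfrak a)_p\ge\gamma^2/r$.
\end{lem}

\begin{proof}
We have $\gamma\le\mu r$, which gives the first inequality. Let $E$ be the exceptional curve of the weighted blow-up given by $w_r$. If $w\neq mw_r$, then $w$ is centered at a point of $E$ off the two coordinate axes. The transform of $\mathfrak a$ has intersection number at most $\mu$ with $E$. By inversion of adjunction, the pair $E+\mathfrak a$ is lc at that point, and plt if $\mu<1$. This gives the other two inequalities. The last assertions are the usual estimates for weighted multiplicities.
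\end{proof}

\begin{prop}\label{dp}
Let $X$ be maximal with $V(X)>54$. Suppose that $X$ has an admissible terminal Mori fiber space $X'\to\PP^1$, but none over a surface. Then $X\cong\PP(1,1,2,3)$ or $\PP(1,1,3,4)$.
\end{prop}

\begin{proof}
\emph{Step 1: the second ray.} Play the two-ray game on $X'$. By Lemma~\ref{conic}, it does not end with a fibration over a surface.

Suppose that it ends with a second fibration over $\PP^1$. Write $-K\equiv\tau_1F_1+\tau_2F_2$, where $F_1,F_2$ are the two fibers. As in \cite[proof of Theorem~4.1]{JZZ},
\[
V(X)=\tau_1L^2F_1+\tau_2L^2F_2\le9(\tau_1+\tau_2).
\]
So we may assume $\tau_1>3$. On the Du Val del Pezzo surface $F_2$, a moving component $C$ of $F_1|_{F_2}$ is rational, and $-K_{F_2}\cdot C\le9/\tau_1<3$. This number is an integer, so Lemma~\ref{conic} gives a contradiction.

Thus the game contracts one prime divisor $\Sigma$. By maximality its result is $X$, which is therefore $\QQ$-factorial of Picard number $1$. The fibers of $X'$ give a pencil $\mathcal M$ on $X$, with general member $M$. Write $-K_X\equiv\tau M$. Let $F$ be the corresponding fiber of $X'$, and put $v=L^2\cdot F\le K_F^2$. Then $V(X)=\tau v$, so $\tau>6$.

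Put $\mathfrak a=\LL|_F$, which has multiplicity at most $1$ everywhere. On $X'$ we have $-K\equiv\tau F+c\Sigma$. So $G=c\Sigma_F\equiv-K_F$, where $\Sigma_F=\Sigma|_F$ is reduced and $0<c\le3$. View a horizontal valuation $w$ as a valuation on $F$, and put $a=a_X(w)$ and $z=w(\mathcal M)$. By \eqref{crep} and the negativity lemma,
\begin{equation}\label{k}
a=A(w)-w(\mathfrak a),\qquad w(G)-A(w)=ka,\qquad\text{where }k=\frac{\tau z}a-1 .
\end{equation}

\emph{Step 2: the base curves.} The pencil $\mathcal M$ has a base curve. Each curve on the normalization of $M$ lying over a base curve $C$ gives a horizontal valuation $w$, which we call \emph{dicritical}. As $X$ is Du Val at the generic point of $C$, the number $a$ is an integer. The coefficient of the different on $M$ along this curve is $z-a+1\ge0$.

Suppose $a>\frac32z$. Then $a\le2$, and this coefficient is less than $2/3$. So $(X,M)$ is plt at the generic point of $C$, and the coefficient is $1-1/\ell$, where $\ell\le2$ is the order of the local fundamental group. Hence $M$ is smooth there, and $(\ell,a,z)$ is $(1,2,1)$ or $(2,1,\frac12)$. We conclude that one of the following holds:
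\begin{enumerate}
\item[(I)] some dicritical $w$ has $\tau\le\frac32(k+1)$, and so $k>3$;
\item[(II)] every dicritical $w$ is of one of the two types above, so that $\tau=2(k+1)$ and $k>2$.
\end{enumerate}
Fix such a $w$. It is not a component of $\Sigma_F$, as this would give $k=c-1\le2$. So it is centered at a point $p\in F$.

\emph{Step 3: the fiber.} Suppose $c\le1$. The multiplier ideal of $(1-\epsilon)G$ has finite cosupport, so by Nadel vanishing it contains $\mathfrak m_p$ near $p$. Hence $w(G)-A(w)\le w(\mathfrak m_p)\le a$, by Lemma~\ref{surf}. This contradicts $k>2$.

So $c>1$, and $\Sigma_F$ is a line or a conic in $\PP^2$, or a curve of type $(1,1)$ in $\PP^1\times\PP^1$. Apply Lemma~\ref{surf} with coordinates in which $\Sigma_F$ is $y=0$ or $xy=0$. Let $\delta$ be the degree of $-K_F$ on the component $y=0$. Then
\begin{equation}\label{ineq}
k\alpha\le w_r(G)-1-r,\qquad \alpha\ge\max\{1,1+r-\delta\},\qquad v\le K_F^2-\gamma^2/r .
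\end{equation}

For a smooth conic, we get $k\max\{1,r-5\}\le r/2-1$. For two lines, we get $k\max\{1,r-2\}\le(1+r)/2$. Both give $k\le2$.

On $\PP^1\times\PP^1$ we get $k\max\{1,r-3\}\le r-1$ or $k\max\{1,r-1\}\le1+r$, so $k\le3$. In both cases $\gamma\ge(1+r)(1-1/k)$, and therefore
\[
V(X)\le2(k+1)\big(8-4(1-1/k)^2\big)<54 .
\]

Hence $F=\PP^2$ and $\Sigma_F$ is a line. Now \eqref{ineq} gives
\begin{equation}\label{line}
k\le5,\qquad r\ge\frac{k+1}2,\qquad \gamma\ge1+\frac1k+r\Big(1-\frac2k\Big)\ge\frac{k+1}2 .
\end{equation}
Suppose we are in case (I). If $k\ge4$, then \eqref{line} gives $\gamma^2/r\ge(k+1)/2$, so
\[
V(X)\le\tfrac32(k+1)\big(9-\tfrac{k+1}2\big)\le54 .
\]
If $3<k<4$, we use $\gamma^2/r\ge4(1+1/k)(1-2/k)$ and get
\[
V(X)\le\tfrac32(5k+9+12/k+8/k^2)<54 .
\]
So we are in case (II).

\emph{Step 4: identification.} Every dicritical valuation has $\gamma>3/2$, while $\mathfrak a\cdot\Sigma_F=3$. So they all have the same center $p$, which is then defined over $\mathbb C(\PP^1)$. If $\mu=1$, Lemma~\ref{conic} applies to the lines through $p$. Hence $\mu<1$.

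Lemma~\ref{surf} gives $2\ge a\ge m\alpha>m$. So $a=2$, $m=1$, $\ell=1$, and $r$ is an integer. By \eqref{k},
\[
4<\tau-2=3r-A(w)\le2r-1 .
\]
Also $r-2\le\alpha\le2$, so $r\in\{3,4\}$. If $r=3$, then $A(w)=4$, so $w=w_3$ and $\tau=7$. If $r=4$, then $a=\alpha$, so $w=w_4$ and $\tau=9$. In particular there is only one dicritical valuation.

The surface $M$ is Cohen--Macaulay and regular in codimension $1$, hence normal. Its prime divisors are those of $F\setminus\Sigma_F\cong\mathbb A^2$, together with $w_r$. Thus $M\cong\PP(1,r-1,r)$, and $M|_M\sim\OO(1)$ because $z=1$.

The sheaves $\OO_X(iM)$ are Cohen--Macaulay, so the cokernel of $\OO_X((i-1)M)\to\OO_X(iM)$ is $\OO_M(i)$. Also $H^1(X,iM)=0$ for $i\ge-1$. Hence the $4$-dimensional ring $\bigoplus_iH^0(X,iM)$ is generated by elements of degrees $1,1,r-1,r$, and $X\cong\PP(1,1,r-1,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
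We may assume that $X$ is maximal. An MMP on a terminalization ends with an admissible terminal Mori fiber space. If its base is a point, then it is $X$ itself, and Proposition~\ref{rank1} applies. Otherwise Proposition~\ref{cb} or Proposition~\ref{dp} applies.
\end{proof}

\section{Classification in degree greater than 60}

\subsection{The list}
We use coordinates $(x_0:x_1:z:y)$ on $W=\PP(1,1,a,b)$. Each symbol below denotes the anti-canonical model of a blow-up of $W$.
\begin{itemize}
\item $W^{(i)}$: make the Kawamata blow-up of the unique non-Gorenstein point, $i$ times in succession.
\item $W[p]$: blow up the smooth point $p=(1:0:0:0)$.
\item $W[q]$: blow up the point $q=(0:0:1:1)$, of type $\frac12(1,1,0)$. For $W[p,q]$, blow up both $p$ and $q$.
\item $\PP(1,1,4,6)[q']$: blow up $q$ with weights $\frac12(1,1,4)$ on $(x_0,x_1,t)$, where $t=y^2-z^3$.
\item $\PP(1,1,3,5)[s]$: blow up $(0:0:1:0)$ with weights $\frac13(5,2,1)$ on $(t,x_1,y)$, where $t=y^2+x_0z^3$.
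\end{itemize}
Let $C(S)$ be the anti-canonical cone over a del Pezzo surface $S$. For $\lambda,\mu\in\mathbb C$, let
\[
X_{12}=\{x_0t=y^2+z^3+\lambda x_1^8z+\mu x_1^{12}\}\subset\PP(1,1,4,6,11).
\]
In Table~\ref{tab}, $\tilde\rho$ is the Picard number of a terminalization.

\begin{table}[h]
\caption{}\label{tab}
\small
$\begin{array}{c|c|l|l}
\hline
V&\text{index}&X&\tilde\rho\\\hline
72&1&\PP(1,1,1,3),\ \PP(1,1,4,6)&2,5\\
70&1&\PP(1,1,4,6)[q]&6\\
200/3&3&\PP(1,1,3,5)&3\\
133/2&2&\PP(1,1,3,5)^{(1)}&4\\
66&1&\PP(1,1,3,5)^{(2)}&5\\
64&1&\PP^3,\ C(\PP^1\times\PP^1),\ \PP(1,1,2,4)&1,3,3\\
64&1&\PP(1,1,1,3)[p],\ \PP(1,1,4,6)[p],\ \PP(1,1,4,6)[q']&3,6,7\\
125/2&2&\PP(1,1,1,2),\ \PP(1,1,3,5)[s]&1,6\\
62&1&\PP(1,1,1,2)^{(1)},\ \PP(1,1,2,4)[q],\ \PP(1,1,4,6)[p,q]&2,4,7\\
243/4&4&\PP(1,1,3,4)&2\\
182/3&3&\PP(1,1,3,4)^{(1)}&3\\
121/2&2&\PP(1,1,3,4)^{(2)},\ \text{the family }X_{12}&4,6\\\hline
\end{array}$
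\end{table}

\begin{lem}\label{exist}
The entries of Table~\ref{tab} are pairwise non-isomorphic canonical Fano $3$-folds with the stated invariants.
\end{lem}

\begin{proof}
The blow-ups are locally toric, and canonical by the Reid--Tai criterion. For $W^{(i)}$ and $W[p]$ they are toric, and one checks on the invariant curves that $-K$ is nef. This includes $\PP(1,1,3,4)^{(3)}$, of degree $60$. In the other cases, the following sections of $-K$ (of $-6K$ in the last line) have no common zero on the blow-up:
\[
\begin{array}{ll}
\PP(1,1,2,4)[q]:&(y-z^2)y,\ (y-z^2)z^2,\ x_ix_jz^3,\ x_i^8;\\
\PP(1,1,4,6)[q]:&y^2-z^3,\ x_ix_jzy,\ x_i^{12};\\
\PP(1,1,4,6)[q']:&y^2-z^3,\ x_i^4z^2,\ x_i^{12};\\
\PP(1,1,4,6)[p,q]:&y^2-z^3,\ x_ix_jzy,\ x_0^4z^2,\ x_0^{10}x_1^2,\ x_1^{12};\\
\PP(1,1,3,5)[s]:&(y^2+x_0z^3)^6,\ x_i^{15}z^{15},\ x_i^{60}.
\end{array}
\]
The blow-ups $p,q,q',s$ lower the degree by $8,2,8,25/6$ respectively. The Kawamata blow-up of $\frac1r(1,1,-1)$ lowers it by $1/(r(r-1))$.

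The hypersurface $X_{12}$ has $-K=\OO(11)$. Its singularities are $\frac1{11}(1,4,6)$, $\frac12(1,1,1)$, and at most one isolated $cA$ point. If the Weierstrass cubic in its equation is smooth, the cone over it is the only non-rational member of the pencil $\langle x_0,x_1\rangle$. So the $j$-invariant is a modulus.

The pair $(V,\tilde\rho)$ distinguishes all entries except three, which are the cones over $\PP^1\times\PP^1$, $\PP(1,1,2)$ and $\FF_1$.
\end{proof}

From now on, $V(X)>60$. By Theorem~\ref{A}, $X\preceq W$, where $W$ is $\PP^3$, $\PP(1,1,1,2)$, $\PP(1,1,3,4)$, or a cone $C(S)$ with $S=\PP^1\times\PP^1$ or $S=\PP(1,1,n)$, $n\le4$. Note that $C(\PP(1,1,n))=\PP(1,1,n,n+2)$.

We will use two birational maps:
\begin{align}
\PP(1,1,3,4)\dashrightarrow\PP(1,1,3,5),&\qquad (z,y)\mapsto(z,x_0y),\label{m1}\\
\PP(1,1,3,5)\dashrightarrow\PP(1,1,4,6),&\qquad (z,y)\mapsto(x_0z,x_0y).\label{m2}
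\end{align}
Each extracts a single divisor, namely the blow-up of the ruling $x_0=0$ on the first Kawamata divisor $E_1$. In \eqref{m2} this valuation has weights $\frac13(4,1,2)$ on $(x_0,x_1,y)$. If the extracted divisor lies in $\Cr(X)$, then the target is admissible.

\subsection{The three models which are not anti-canonical cones}

\begin{prop}\label{noncone}
If $W$ is $\PP^3$, $\PP(1,1,1,2)$ or $\PP(1,1,3,4)$, then $X$ is in Table~\ref{tab}, or $X\preceq\PP(1,1,3,5)$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{centers}. On $\PP^3$, any center lowers the degree by at least $4$. The same holds on $\PP(1,1,1,2)$ for a center avoiding the singular point. So in the latter case, either $X=W$, or $X\preceq W^{(1)}$, which is a smooth Fano $3$-fold of degree $62$. On $W^{(1)}$ the only possible center is a line in the anti-canonical embedding. Its blow-up is weak Fano of degree $58$, so there is no center.

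Let $W=\PP(1,1,3,4)$. Take the largest $i$ such that the $i$-th Kawamata blow-up is admissible; then $i\le2$. Centers on this blow-up avoid the non-Gorenstein point and the forbidden point $(0:0:1:0)$. Outside the forbidden locus, the only $K$-trivial curves are the rulings $f$ of $E_1$ when $i=2$.

A curve center of positive degree lowers $V$ by at least $1$. So does a point center not on such a ruling, since the index is at most $4$. Both contradict $V(X)>60$. When $i=2$, we have $\LL|_{E_1}\equiv f$, so no point of $E_1$ is a center. If a ruling is a center, we use \eqref{m1}.
\end{proof}

\subsection{Cones}
Let $W=C(S)$. Its vertex $o$ is forbidden. A section of $-mK_W$ is a polynomial $\sum_{i\le j}c_iy^i$, with $j\le2m$ and $c_i\in H^0(S,-(2m-i)K_S)$. We call $c_j\ne0$ its leading coefficient.

We call $w\in\Cr(X)\setminus\Cr(W)$ \emph{new}. A new $w$ restricts on $\mathbb C(S)$ to $eu$, where $u$ is a divisorial valuation and $e\ge1$. Define $\rho$, $\rho_0$, $\xi$ and $b$ by
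\begin{gather*}
a_W(w)=e(a_S(u)+\rho),\qquad \rho_0=\sup_\psi\frac{w(y-\psi)}e,\qquad \xi=\sup_g\frac{w(g)}{e\deg g},\\
b=a_S(u)-\frac1e+\rho-\xi .
\end{gather*}
Here $\psi$ runs over the rational sections of $-K_S$, and $g$ over the non-constant monic polynomials in $y$ whose coefficients are rational sections of the appropriate multiples of $-K_S$.

\begin{lem}\label{lead}
For a new $w$ we have $\rho_0\le\xi\le(\rho+\rho_0)/2\le\rho$, as well as $b\le\xi$ and $\xi>0$. The leading coefficient of any element of $R(X)_m$ satisfies
\[
u(c_j)\ge mb+(m-j)\xi .
\]
\end{lem}

\begin{proof}
Extend $w/e$ to $\overline{\mathbb C(S)}(y)$. The extension is the Gauss valuation of a disc with some center $\phi$. Its logarithmic radius is $\rho$, because normalized log discrepancies of forms are unchanged by finite extensions in residue characteristic $0$. So each root of $g$ contributes at most $\rho$ to $w(g)/e$.

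Suppose that $\rho_0<\rho$, and that more than half of the roots of $g$ lie in the open disc $u(\,\cdot-\phi)>\rho_0$. Then this disc is stable under the decomposition group of $u$. The mean of these roots lies both in the disc and in the henselization of $\mathbb C(S)$. Approximating it by some $\psi$ contradicts the definition of $\rho_0$. This proves the first chain of inequalities.

For $f\in R(X)_m$ we have $m(a_W(w)-1)\le w(f)\le e(u(c_j)+j\xi)$, which is the last assertion. Since $o\notin\Bs\LL$, some $f$ has $j=2m$, and this gives $b\le\xi$. Finally, $b+\xi=(a_W(w)-1)/e>0$.
\end{proof}

Counting leading coefficients gives
\begin{equation}\label{slice}
V(X)\le3\int_0^2\vol\big(-(2-k)K_S-(b+(1-k)\xi)_+\,u\big)\,dk ,
\end{equation}
where subtracting a multiple of $u$ means imposing that order of vanishing. Several new valuations can be imposed at once. If $b\ge0$, then $b\le\xi$ yields
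\begin{equation}\label{seven}
V(X)\le7\vol(-K_S-bu)+K_S^2 .
\end{equation}
If $b=\xi$, it yields
\begin{equation}\label{eight}
V(X)\le8\vol(-K_S-bu).
\end{equation}
Suppose that $K_S$ is Cartier at the center of $u$. If $e=1$, then $\rho$ and $\rho_0$ are integers. Hence
\begin{equation}\label{gap}
\text{either }e=1\text{ and }\xi=\rho\in\mathbb Z,\qquad\text{or }b\ge a_S(u)-\tfrac12 .
\end{equation}
We now distinguish cases according to the center of $u$ on $S$.

\begin{lem}\label{typeP}
Suppose that $u$ is centered at a smooth point of $S$. Then $K_S^2=9$, and $w$ is the blow-up $w_p$ of a smooth point of $W$. There is at most one such new valuation.
\end{lem}

\begin{proof}
As $b\ge a_S(u)-1$, the sections counted by $\vol(-K_S-bu)$ lift to anti-canonical sections on the blow-up of the center of $u$. So this volume is at most $K_S^2-1$, and \eqref{seven} gives $K_S^2=9$.

If $u$ is not the blow-up of the point, or if a second smooth point occurs, the sections lift to a second blow-up. The volume is then $7$, unless $S=\PP(1,1,4)$ and both points lie on a ruling. In that case the positive part is $\frac57(\OO(8)-E_1-E_2)$, of volume $50/7$. Both contradict \eqref{seven}.

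So $a_S(u)=2$. If $b\ge3/2$, the volume is at most $27/4$, which again contradicts \eqref{seven}. By \eqref{gap}, $e=b=1$ and $\xi=\rho\in\mathbb Z$. If $\xi\ge2$, then \eqref{slice} gives $V(X)\le72-3\int_0^1(3-2k)^2dk=59$.

Hence $\xi=1$ and $a_W(w)=3$. The center of $w$ avoids $o$, so it is a smooth point, and $w$ is its blow-up. Two such points on one ruling of the cone would put this ruling, which has degree $2$, in $\Bs\LL$.
\end{proof}

\begin{lem}\label{typeC}
Suppose that $u$ is a curve $\Gamma\subset S$. Then $W=\PP(1,1,4,6)$, and in suitable coordinates $w$ is the blow-up $w_Z$ of
\[
Z=\{x_0=y^2+z^3+\lambda x_1^8z+\mu x_1^{12}=0\}.
\]
It is the only new valuation over $\Gamma$, and it has $b=\xi=\frac12$.
\end{lem}

\begin{proof}
The center $Z$ of $w$ is a curve, so $w_Z$ is new. It has $e=\rho=1$, and Lemma~\ref{lead} gives $u(c_j)\ge m-j$. On $\PP^1\times\PP^1$ this yields $V(X)\le54$. On $\PP(1,1,n)$ it yields
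\[
V(X)\le K_S^2(8-5\gamma+\gamma^2)\qquad\text{whenever }0\le\gamma\le1\text{ and }\deg\Gamma\ge\gamma(n+2),
\]
where $\deg\Gamma$ is the weighted degree. For $n=1,2,3$ and $\gamma=1/(n+2)$, the values are $58$, $109/2$ and $176/3$. For $n=4$ and $\gamma=1/3$, the value is $58$. So $n=4$, and we may take $\Gamma=\{x_0=0\}$.

The curve $Z\subset\PP(1,4,6)$ avoids the two forbidden points, so its weighted degree is divisible by $12$. It occurs in $\LL|_{\{x_0=0\}}\equiv\OO(12)$ with coefficient at least $1$. Hence it is unique and has the stated form.

As $Z\to\Gamma$ has degree $2$, we have $\rho_0=0$. For $w_Z$, this gives $b=\xi=\frac12$. For any other $w$ with center $Z$, it gives $b\ge1-1/e+\rho/2\ge3/4$, which contradicts \eqref{seven}.
\end{proof}

In the remaining case, $S=\PP(1,1,n)$ with $n\ge2$, and $w$ is centered at a point of the line $\Lambda=\{x_0=x_1=0\}$. Let $\sigma\subset\FF_n$ be the negative section.

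\begin{lem}\label{n2}
If $n=2$, then $X$ is $W$ or $W[q]$.
\end{lem}

\begin{proof}
By Lemmas~\ref{typeP} and~\ref{typeC}, every new $w$ is centered on $\Lambda$. If $u\ne\sigma$, the sections in \eqref{seven} lift to the blow-up of $\FF_2$ at a point of $\sigma$. This surface has anti-canonical volume $22/3$, so $V(X)<60$.

Hence $u=\sigma$. For $0\le t\le2(2-k)$ we have $\vol(-(2-k)K_S-t\sigma)=8(2-k)^2-2t^2$. If $\xi\ge2$, then \eqref{slice} gives $V(X)\le56$. If $\xi<2$, it gives
\[
V(X)\le64-2(b+\xi)^3/\xi\le64-16b^2 .
\]
By \eqref{gap}, we get $e=\xi=\rho=1$, so $a_W(w)=2$. Thus $w$ is the blow-up of a fiber of the crepant resolution, that is, of a point of $\Lambda\setminus\{o\}$.

If there are two such points, we may take them to be $y=0$ and $y=z^2$. The sections $y(y-z^2)$, $x_ix_jz^3$, $x_i^8$ show that their blow-up is weak Fano of degree $60$, a contradiction.
\end{proof}

\begin{lem}\label{n3}
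If $n=3$, then $X$ is $W$, $W^{(1)}$, $W^{(2)}$ or $W[s]$, or else $X\preceq\PP(1,1,4,6)$.
\end{lem}

\begin{proof}
Every new $w$ is centered on $\Lambda$. This line has degree $2/3$ and contains $o$, so by Lemma~\ref{centers}(3) the center is the point of index $3$. So if $X\ne W$, the first Kawamata blow-up is admissible.

On $E_1\cong\PP(1,1,2)$ we have $\LL|_{E_1}\equiv\OO(1)$. Hence every center contains the point of index $2$. So if $X\ne W^{(1)}$, the second Kawamata blow-up is admissible.

There $\LL$ restricts to the class of a ruling on $E_1$, and to the class of a line on $E_2\cong\PP^2$. So a center is a ruling of $E_1$ or a line in $E_2$. In the first case we use \eqref{m2}. In the second, the line is not $E_1\cap E_2$. It also misses the transform of $\Lambda$, which is now $K$-trivial and contains a forbidden point. In the coordinates $(x_0:x_1:y^2)$ on $E_2$, we may therefore take the line to be $y^2+x_0=0$. Its blow-up is the valuation $s$, so $X\preceq W[s]$.

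The exceptional divisor of $s$ is $G\cong\PP(5,2,1)$, with $\LL|_G\equiv\OO(5)$. Its point $(1:0:0)$ is forbidden. Every point of $G$ is joined to this point by a curve of degree at most $1$, so no smooth point is a center. A curve in $G$ avoiding $(1:0:0)$ has degree at least $5/2$, so it is not a center, by Lemma~\ref{centers}(1). Finally, the Kawamata blow-up of the point of index $2$ has weights $\frac13(4,1,2)$ on $(x_0,x_1,y)$, and we use \eqref{m2} again.
\end{proof}

\begin{lem}\label{n4}
If $n=4$, then in suitable coordinates the set of new valuations centered on $\Lambda$ is $\emptyset$, $\{w_q\}$ or $\{w_q,w_{q'}\}$. These have $u=\sigma$, with $b=\xi=\frac14$ and $b=\xi=\frac12$ respectively.
\end{lem}

\begin{proof}
Let $\Pi\subset\widetilde W$ be the crepant divisor over $\Lambda$. As $\Lambda$ has degree $1$, the restriction of $\LL$ to $\Pi$ is a combination of fibers with total coefficient $1$. So there is at most one center on $\Pi$, and it is a fiber. Its blow-up is $w_q$.

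On this blow-up, $\Pi$ is forbidden. The exceptional divisor is $E\cong\FF_2$, its negative section is $E\cap\Pi$, and its rulings have degree $1$. By Lemma~\ref{centers}, a center in $E$ is a section disjoint from $\Pi$, and it is unique. It is cut out by $y^2-z^3=Q(x_0,x_1)zy$ for a quadratic form $Q$. After completing the square, its blow-up is $w_{q'}$.

On the next blow-up, $E$ is forbidden. The exceptional divisor is $E'\cong\FF_4$, its negative section is $E\cap E'$, and its rulings have degree $1$. A center in $E'$ would be a section of degree $4$, giving $V(X)\le60$.

For $w_q$ and $w_{q'}$ we have $u=\sigma$, $e=2$ and $\rho_0=0$, with $\rho=\frac12$ and $\rho=1$ respectively. Lemma~\ref{lead} gives the values of $b$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{exist} and Proposition~\ref{noncone}, it remains to treat $X\preceq W=C(S)$. If $S=\PP^1\times\PP^1$ or $\PP^2$, then Lemmas~\ref{typeP} and~\ref{typeC} show that $X$ is $W$ or $\PP(1,1,1,3)[p]$. By Lemmas~\ref{n2} and~\ref{n3}, we may then assume $W=\PP(1,1,4,6)$.

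Each new valuation is of the form $w_p$, $w_Z$, $w_q$ or $w_{q'}$, and has $b=\xi$. Imposing two of them in \eqref{eight} gives the following bounds, where $Z$ and $Z'$ lie over different rulings of $S$.
\[
\begin{array}{c|cccc}
\text{pair}&w_Z,w_{Z'}&w_Z,w_p&w_Z,w_q&w_p,w_{q'}\\\hline
V(X)\le&50&117/2&60&56
\end{array}
\]
Hence the set of new valuations is one of
\[
\emptyset,\quad\{w_p\},\quad\{w_q\},\quad\{w_p,w_q\},\quad\{w_q,w_{q'}\},\quad\{w_Z\}.
\]
An automorphism of $W$ moves $p$ and $q$ to the standard points. So the first five sets give $W$, $W[p]$, $W[q]$, $W[p,q]$ and $W[q']$.

In the last case, consider the projection $X_{12}\dashrightarrow W$. It contracts only $w_Z$, and it extracts only the crepant divisor with weights $\frac1{11}(1,4,6)$. So $X\preceq X_{12}\preceq W$ and $\Cr(X)=\Cr(X_{12})$. Therefore $X\cong X_{12}$.
\end{proof}

\end{document}
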